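\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Irreducibility in Type $G_2$ without Automorphy]{Irreducibility of Galois Representations of Type $G_2$ without Automorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai proved that if the compatible system of a regular algebraic polarized cuspidal automorphic representation of $\GL_7$ has one member of type $G_2$, then all its members above a density one set of rational primes are irreducible. We give a short proof that uses no potential automorphy theorem and no case division by monodromy groups. It rests on the observation that type $G_2$ at a place $\lambda$ can be read off from the $\lambda$-adic factorizations of two Frobenius polynomials. The proof applies to every Serre compatible system of every number field. In particular, the polarization hypothesis can be dropped.
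\end{abstract}

\maketitle

\section{Introduction}

The Galois representations attached to a cuspidal automorphic representation of $\GL_n$ are expected to be irreducible. If $K$ is totally real or CM and $\pi$ is a regular algebraic polarized cuspidal automorphic representation of $\GL_n(\mathbb{A}_K)$, they form a compatible system
$$\{\rho_\lambda:\Gal_K\to\GL_n(\overline{E}_\lambda)\}_\lambda$$
indexed by the finite places of a number field $E$ \cite[Theorem 2.1.1]{BLGGT14}.

Ribet \cite{Ri77} settled the case of classical modular forms. For general $n$, irreducibility holds above a density one set of primes when the weight is extremely regular \cite{BLGGT14}, and above a set of positive density in any regular weight, by Patrikis and Taylor \cite{PT15}. For $n\le6$, Xia \cite{Xi19} obtained density one and Hui \cite{Hu23} obtained all but finitely many places. Feng and Whitmore \cite{FW25} reached density one for infinitely many $n$. They had to exclude $7\mid n$, because the seven-dimensional representation of $G_2$ has the same weights as the representation $\mathrm{Std}\oplus\mathrm{Std}^\vee\oplus\mathbf{1}$ of $\mathrm{SL}_3$.

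Say that $\rho_\lambda$ is \emph{of type $G_2$} if $n=7$ and the Lie algebra of its derived monodromy group is $\mathfrak{g}_2$, acting by its irreducible seven-dimensional representation. Such a representation is irreducible on every open subgroup. Dai recently treated this case.

\begin{thm}[{\cite[Theorem 1.1]{Dai26}}]\label{main}
Let $\{\rho_\lambda\}_\lambda$ be the compatible system of a regular algebraic polarized cuspidal automorphic representation of $\GL_n$ over a totally real or imaginary CM field. If one member $\rho_{\lambda_0}$ is of type $G_2$, then for all $\ell$ in a set of rational primes of Dirichlet density one, every $\rho_\lambda$ with $\lambda\mid\ell$ is irreducible.
\end{thm}

Dai first uses \cite{Hu13} to show that each derived monodromy group is $G_2$, $\mathrm{SL}_3$ or $\mathrm{SO}_4$. The case $\mathrm{SO}_4$ is handled by potential automorphy and residual irreducibility theorems \cite{BLGGT14,Hu23}. The case $\mathrm{SL}_3$ is handled by constructing independent quadratic extensions. That construction needs auxiliary primes, which come from purity and \cite{PT15}, hence again from potential automorphy. It also uses Pink's openness theorem \cite{Pi98} and strong multiplicity one.

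We give a proof that needs none of these inputs. Apart from Chebotarev's theorem and Krasner's lemma, it uses only Serre's results on component groups and formal characters, and classical facts about algebraic groups. As a result it proves more.

\begin{thm}\label{general}
Let $K$ be any number field and let $\{\rho_\lambda\}_\lambda$ be a seven-dimensional $E$-rational Serre compatible system of $\Gal_K$. If one member $\rho_{\lambda_0}$ is of type $G_2$, then for all $\ell$ in a set of rational primes of natural density one, every $\rho_\lambda$ with $\lambda\mid\ell$ is of type $G_2$.
\end{thm}

\begin{cor}\label{unpolarized}
Theorem \ref{main} remains true if the automorphic representation is not assumed to be polarized.
\end{cor}

After a normalization, the Frobenius polynomials have the form $(T-1)Q_v(T)$ with $Q_v$ of degree six. The key point is Lemma \ref{criterion}: if one $Q_v$ has six distinct roots in $E_\lambda$ and another is irreducible over $E_\lambda$, then $\rho_\lambda$ is of type $G_2$. This test excludes all smaller monodromy groups at once, and we use it twice. First, a pair of polynomials that passes the test at $\lambda_0$ passes it at infinitely many other places, which replaces the appeal to \cite{PT15}. Second, these new places let us construct $N$ polynomials $Q_v$ with independent Galois groups of order $12$. The test then fails above a set of primes of density at most $2[E:\Q](11/12)^N$.

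Several ideas are borrowed. Deducing density one from many Frobenius elements with independent splitting fields is the method of Larsen and Pink \cite[\S8]{LP92}. From \cite{Dai26} we keep the normalization by a twist and the approach to places of higher degree: make $E$ minimal, create ramification at a single place above an auxiliary prime, and consider the first power of a Frobenius element that fixes $E$. Generating a Weyl group by $p$-adic conditions is familiar from the work of Prasad and Rapinchuk \cite{PR03}. A split separable Frobenius polynomial is used to control the fields of definition of constituents in \cite[Lemma 5.3.1]{BLGGT14}.

Lee \cite[\S1]{Lee26} reports that OpenAI has announced the $\lambda$-independence of the isomorphism class of the connected monodromy group for compatible systems that are pure and, up to twist, integral. For such systems this would give type $G_2$ at every place. We know that announcement only through Lee's account and cannot compare the proofs. We make no use of it, and Theorem \ref{general} assumes neither purity nor integrality.

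Section 2 states the known results that we use. Section 3 proves Theorem \ref{general} and deduces Theorem \ref{main} and Corollary \ref{unpolarized}.

\section{Preliminaries}

\subsection{Compatible systems and $\lambda$-independence}

\begin{defn}
Let $K$ and $E$ be number fields. An $E$-rational Serre compatible system of $\Gal_K$ is a family of continuous semisimple representations $\rho_\lambda:\Gal_K\to\GL_n(\overline{E}_\lambda)$, one for each finite place $\lambda$ of $E$, with the following property. There are a finite set $S$ of places of $K$ and monic polynomials $P_v\in E[T]$, for the finite places $v\notin S$, such that whenever $\lambda\mid\ell$ and $v\nmid\ell$, the representation $\rho_\lambda$ is unramified at $v$ and $\rho_\lambda(\Frob_v)$ has characteristic polynomial $P_v$.
\end{defn}

The monodromy group $\bG_\lambda$ is the Zariski closure of the image of $\rho_\lambda$. Its identity component is reductive, and the derived monodromy group is the derived group of that component. By compactness, $\rho_\lambda$ can be realized over the ring of integers of a finite extension of $E_\lambda$.

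An embedding $\sigma:E\to\overline{\Q}_\ell$ inducing $\lambda$ turns $\rho_\lambda$ into a representation $\rho_\sigma$ over $\overline{\Q}_\ell$ with Frobenius polynomials $\sigma(P_v)$. By the theorems of Chebotarev and Brauer--Nesbitt, these polynomials determine $\rho_\sigma$ up to isomorphism. Thus we may replace $E$ by any subfield containing the coefficients of the $P_v$ without changing the collection of the $\rho_\sigma$. For the same reason, every element of $\rho_\lambda(\Gal_K)$ has characteristic polynomial in $E_\lambda[T]$, and
\begin{equation}\label{conj}
{}^\gamma\rho_\lambda\simeq\rho_\lambda\qquad\text{for all }\gamma\in\Gal(\overline{E}_\lambda/E_\lambda).
\end{equation}

\begin{thm}[{Serre \cite{Se81}; see also \cite[\S6]{LP92}, \cite[Theorem 1.7(i),(ii)]{HY26}}]\label{serre}
Let $\{\rho_\lambda\}_\lambda$ be a Serre compatible system.
\begin{enumerate}[(i)]
\item After restriction to a suitable finite extension of $K$, all the $\bG_\lambda$ are connected.
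\item There is a subtorus of the diagonal torus of $\GL_{n,\Q}$ which, for every $\lambda$, is conjugate over $\overline{E}_\lambda$ to a maximal torus of $\bG_\lambda$.
\end{enumerate}
\end{thm}

\subsection{The group $G_2$}

Let $G_2\subset\GL_7$ be the split group over $\Q$ in its standard representation. The weights are
\begin{equation}\label{weights}
0,\ \pm x,\ \pm y,\ \pm z,\qquad\text{with }x+y+z=0\text{ and }x,y\text{ linearly independent}.
\end{equation}
The group $G_2$ is simply connected and has trivial center, and its only nontrivial representation of dimension seven is the standard one. Over an algebraically closed field of characteristic zero, every irreducible connected semisimple subgroup of $\GL_7$ of rank two is conjugate to $G_2$. Indeed, such a group is almost simple because $7$ is prime, and $A_2$ and $B_2$ have no irreducible representation of dimension seven. Over a $p$-adic field, every form of $G_2$ is split \cite{Kn65}.

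Put
$$h_{a,b}(T)=(T^3+aT)^2-b.$$
An element of a Cartan subalgebra of $\mathfrak{g}_2$ has characteristic polynomial $Th_{a,b}(T)$, where $a=xy+yz+zx$ and $b=(xyz)^2$. These two functions freely generate the invariants of the Weyl group $S_3\times\{\pm1\}$. By \cite[Theorem 7]{Ko63}, the map $(a,b):\mathfrak{g}_2\to\mathbb{A}^2$ restricts to an isomorphism on Kostant's slice, which is defined over $\Q$. This gives the following.

\begin{prop}[Kostant]\label{kostant}
For any field $F$ of characteristic zero and any $a,b\in F$, some element of $\mathfrak{g}_2(F)$ has characteristic polynomial $Th_{a,b}(T)$.
\end{prop}

\subsection{Two facts over $p$-adic fields}

A linear Lie algebra in characteristic zero has the same derived algebra as its algebraic hull \cite[Corollary 7.9]{Bo91}. For the Lie algebra of a compact $p$-adic group, this has the following standard consequence.

\begin{prop}[Chevalley]\label{chevalley}
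Let $\Gamma\subset\GL_n(\Q_p)$ be a compact subgroup and let $\bH$ be the identity component of its Zariski closure. Then $\Gamma$ contains an open subgroup of $\bH^{\der}(\Q_p)$.
\end{prop}

For separable polynomials $Q,Q'$ over a field $F$, we write $Q\sim Q'$ \emph{over $F$} if their sets of roots in $\overline{F}$ are isomorphic as $\Gal_F$-sets. When $F$ is a $p$-adic field, Krasner's lemma shows that the equivalence class of a monic separable polynomial is open among the monic polynomials of its degree.

\section{Proof of the Main Theorem}

Let $\{\rho_\lambda\}_\lambda$ and $\lambda_0\mid\ell_0$ be as in Theorem \ref{general}.

\begin{lem}[Normalization]\label{normal}
In proving Theorem \ref{general}, we may assume the following.
\begin{enumerate}[(a)]
\item Every $\bG_\lambda$ is connected, and its weights have the form \eqref{weights}.
\item For $v\notin S$, no ratio of two distinct roots of $P_v$ is a root of unity.
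\item If $\sigma,\tau:E\to\overline{\Q}_\ell$ are distinct, then $\rho_\sigma$ and $\rho_\tau$ are not isomorphic on any open subgroup of $\Gal_K$.
\end{enumerate}
\end{lem}

\begin{proof}
Type $G_2$ is unaffected by twists and by finite extensions of $K$. Enlarge $K$ and $S$ so that all $\bG_\lambda$ are connected, $\rho_{\lambda_0}$ is trivial modulo $\ell_0^2$, and $S$ contains the places above $\ell_0$. No root of unity other than $1$ is congruent to $1$ modulo $\ell_0^2$, so (b) holds.

By Schur's lemma, $\bG_{\lambda_0}$ is conjugate to $G_2$ or $\mathbb{G}_mG_2$. By Theorem \ref{serre}(ii), the weights of each $\bG_\lambda$ are therefore $t,t\pm x,t\pm y,t\pm z$, with $x,y,z$ as in \eqref{weights}. Since $7t$ is the determinant, $t$ is orthogonal to the coroots and extends to a character $\chi_\lambda$ of $\bG_\lambda$. The value $\chi_\lambda(\rho_\lambda(\Frob_v))$ is a root of $P_v$ with seventh power $-P_v(0)$. By (b) there is only one such root, so it lies in $E$ and does not depend on $\lambda$. Twisting each $\rho_\lambda$ by $(\chi_\lambda\circ\rho_\lambda)^{-1}$ thus gives an $E$-rational system satisfying (a) and (b).

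Both properties survive further enlargement of $K$ and $S$. Choose an enlargement for which the field generated by the coefficients of the $P_v$ has least degree, and take this field as $E$. Then over any finite extension of $K$, the coefficients of the Frobenius polynomials outside any finite set of places still generate $E$. This gives (c).
\end{proof}

We assume (a)--(c) from now on, and regard $E$ as a subfield of $\overline{\Q}$. Call $\lambda$ \emph{good} if $\rho_\lambda$ is of type $G_2$. By (a), this means that $\bG_\lambda$ is conjugate to $G_2$. Also by (a), every $\rho_\lambda$ has trivial determinant, and
\begin{equation}\label{roots}
P_v=(T-1)Q_v,\qquad Q_v=\prod_{k=1}^3(T-\alpha_k)(T-\alpha_k^{-1})\in E[T],\qquad\alpha_1\alpha_2\alpha_3=1.
\end{equation}
Call a place $v\notin S$ \emph{separable} if $Q_v$, or equivalently $P_v$, is separable. Since $\lambda_0$ is good, Chebotarev's theorem provides infinitely many separable places. We fix one of them, $u$, with $u\nmid\ell_0$.

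\begin{lem}[The test]\label{criterion}
Let $\lambda\mid\ell$, and let $v,w$ be separable places not above $\ell$. If $Q_v$ splits completely over $E_\lambda$ and $Q_w$ is irreducible over $E_\lambda$, then $\lambda$ is good.
\end{lem}

\begin{proof}
Let $U$ be an irreducible summand of $\rho_\lambda$ and let $\gamma\in\Gal(\overline{E}_\lambda/E_\lambda)$. By \eqref{conj}, ${}^\gamma U$ is also isomorphic to a summand. The eigenvalues of $\Frob_v$ lie in $E_\lambda$, so they are the same on $U$ and on ${}^\gamma U$. As $P_v$ is separable, ${}^\gamma U\simeq U$. Hence the characteristic polynomial of $\Frob_w$ on $U$ is a divisor of $(T-1)Q_w$ in $E_\lambda[T]$.

Suppose that $\rho_\lambda$ is reducible. Then this divisor is $Q_w$ for some $U$. Since $\bG_\lambda$ is connected and $Q_w(1)\ne0$, zero is not a weight of $U$, so the weights of $U$ are $\pm x,\pm y,\pm z$. They are congruent to one another modulo the root lattice of $\bG_\lambda$, because $U$ is irreducible. As $x=(-y)-z$, they all lie in the root lattice. Choose a weight $\omega$ of $U$ that is a sum of as few roots as possible. Since $\omega\neq0$, one of these roots $\beta$ satisfies $\langle\omega,\beta^\vee\rangle>0$. Then $\omega-\beta$ is a weight of $U$, contradicting the choice of $\omega$.

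So $\bG_\lambda$ is a connected irreducible subgroup of $\mathrm{SL}_7$ of rank two. It is therefore semisimple, and conjugate to $G_2$.
\end{proof}

The next two lemmas show that at good places the factorization of $Q_v$ can be prescribed.

\begin{lem}\label{open}
Let $\lambda$ be good and let $\Sigma$ be a finite set of finite places of $E$ other than $\lambda$. After conjugation, $\rho_\lambda$ takes values in $G_2(E_\lambda)$, and it maps $\bigcap_{\mu\in\Sigma}\ker\rho_\mu$ onto an open subgroup of $G_2(E_\lambda)$.
\end{lem}

\begin{proof}
Put $F=E_\lambda$ and let $p$ be its residue characteristic. As $\rho_\lambda$ is absolutely irreducible with traces in $F$, the $F$-span of its image is a central simple algebra of degree $7$. It contains nonzero singular matrices $\rho_\lambda(g)-1$, and $7$ is prime, so it is split. Thus $\rho_\lambda$ is defined over $F$. Its monodromy group is then an $F$-form of $G_2$, hence split. This proves the first assertion.

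Assume first that all places in $\Sigma$ lie above $p$. Realize each $\rho_\mu$ over a finite extension $F_\mu$ of $E_\mu$. Let $\bH$ be the identity component of the Zariski closure of the image of $\Gal_K$ in
$$\Res_{F/\Q_p}G_2\times\prod_{\mu\in\Sigma}\Res_{F_\mu/\Q_p}\GL_7 .$$
Over $\overline{\Q}_p$, this ambient group is a product of copies of $G_2$ and $\GL_7$, and $\Gal_K$ maps to each factor by some $\rho_\tau$. In particular $\bH$ is reductive. An embedding $\sigma:E\to\overline{\Q}_p$ that induces $\lambda$ labels exactly one factor, a copy of $G_2$, and $\bH_{\overline{\Q}_p}$ surjects onto it. Since $G_2$ is simply connected with trivial center, $\bH_{\overline{\Q}_p}=J\times C$, where $C$ is the kernel of this surjection and $J\simeq G_2$.

Suppose that $J$ maps nontrivially to another factor, labelled by $\tau\ne\sigma$. Then $J$ acts there by the standard representation. The connected group $C$ acts there by scalars of determinant one, hence trivially. So $\rho_\tau\simeq\rho_\sigma$ on an open subgroup, contrary to (c). Therefore $J$ is the $\sigma$-factor itself. Varying $\sigma$, we get $\bH^{\der}\supset\Res_{F/\Q_p}G_2\times\{1\}$, and Proposition \ref{chevalley} gives the openness.

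For general $\Sigma$, let $\Gamma$ be the intersection of the $\ker\rho_\mu$ with $\mu\in\Sigma$ above $p$. Choose an open subgroup $\Gamma'\subset\Gamma$ such that $\rho_\mu(\Gamma')$ is pro-$q$ for each $\mu\in\Sigma\cup\{\lambda\}$, where $q$ is the prime below $\mu$. A Sylow pro-$p$ subgroup of $\Gamma'$ lies in $\ker\rho_\mu$ for all $\mu\in\Sigma$, and it surjects onto the open group $\rho_\lambda(\Gamma')$.
\end{proof}

\begin{lem}\label{approx}
Let $\Sigma$ be a finite set of finite places of $E$, none with the same residue characteristic as $u$, and let $\Sigma_0\subset\Sigma$ consist of good places. For each $\lambda\in\Sigma_0$, let $h_\lambda\in E_\lambda[T]$ be a separable polynomial of the form $h_{a,b}$. Then there is a separable place $v$ such that
$$Q_v\sim h_\lambda\ \text{ over }E_\lambda\quad(\lambda\in\Sigma_0),\qquad Q_v\sim Q_u\ \text{ over }E_\mu\quad(\mu\in\Sigma\setminus\Sigma_0).$$
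\end{lem}

\begin{proof}
For $\lambda\in\Sigma_0$, put $\Gamma_\lambda=\bigcap_{\mu\in\Sigma\setminus\{\lambda\}}\ker\rho_\mu$, and use Proposition \ref{kostant} to choose $X_\lambda\in\mathfrak{g}_2(E_\lambda)$ with characteristic polynomial $Th_\lambda$. Fix a Frobenius element $\Frob_u\in\Gal_K$, and let $m$ be a sufficiently divisible positive integer. By Lemma \ref{open}, $\rho_\lambda(\Gamma_\lambda)$ contains both $\exp(mX_\lambda)$ and $\rho_\lambda(\Frob_u^m)$. Multiplying $\Frob_u^m$ by a suitable element of each $\Gamma_\lambda$, we obtain $g\in\Gal_K$ with
$$\rho_\lambda(g)=\exp(mX_\lambda)\quad(\lambda\in\Sigma_0),\qquad\rho_\mu(g)=\rho_\mu(\Frob_u)^m\quad(\mu\in\Sigma\setminus\Sigma_0).$$
The map $r\mapsto\exp(mr)$ is injective on the roots of $h_\lambda$ by the choice of $m$, and $r\mapsto r^m$ is injective on the roots of $Q_u$ by (b). Both maps commute with the local Galois actions. So the characteristic polynomials of $g$, divided by $T-1$, are separable and lie in the required classes. By Krasner's lemma this is an open condition on $g$, and by Chebotarev's theorem some $\Frob_v$ satisfies it, with $v\notin S$ prime to the residue characteristics of $\Sigma$.
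\end{proof}

We now apply the test for the first time.

\begin{lem}\label{infinite}
There are infinitely many good places $\lambda$ with $E_\lambda=\Q_\ell$, where $\ell$ is the prime below $\lambda$.
\end{lem}

\begin{proof}
Put $F=E_{\lambda_0}$. Since $F$ has a nonsquare unit, it has a uniformizer $c$ such that $-3c$ is not a square. Then $c$ is neither a square nor a cube in $F(\sqrt{-3})$. By Kummer theory, some element of $\Gal_F$ acts as a $6$-cycle on the roots of $T^6-c$. Lemma \ref{approx}, with $\Sigma=\Sigma_0=\{\lambda_0\}$, gives separable places $v,w$ such that over $F$,
$$Q_v\sim h_{-7,36}=(T^2-1)(T^2-4)(T^2-9),\qquad Q_w\sim h_{0,c}=T^6-c.$$
Hence some element of $\Gal_E$ fixes the roots of $Q_v$ and acts as a $6$-cycle on those of $Q_w$. By Chebotarev's theorem, Lemma \ref{criterion} applies to a set of places of $E$ of positive density. The places with $E_\lambda\ne\Q_\ell$ have density zero.
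\end{proof}

Given separable places $v_1,\dots,v_N$, let $R_i\subset\overline{\Q}$ be the set of roots of $Q_{v_i}$, and let $L$ be the Galois closure of $E(R_1,\dots,R_N)$ over $\Q$. Let $W_i$ be the group of permutations of $R_i$ induced by $\Gal(L/E)$. Let $D\subset\Gal(L/E)$ be the subgroup of elements that, for every embedding $\sigma:E\to L$ other than the inclusion $\id$, fix $\sigma(E)$ pointwise and fix every root of every $\sigma(Q_{v_i})$.

\begin{lem}\label{independent}
For each $N\ge1$, the places $v_1,\dots,v_N$ can be chosen so that each $W_i$ has order $12$ and contains a $6$-cycle, and $D\to W_1\times\dots\times W_N$ is surjective.
\end{lem}

\begin{proof}
We always have $|W_i|\le12$. Indeed, when the six roots in \eqref{roots} are distinct, none of them has square $1$. So the only three-element subsets with product $1$ are $\{\alpha_1,\alpha_2,\alpha_3\}$ and its inverse. An element of $W_i$ is determined by the image of $(\alpha_1,\alpha_2,\alpha_3)$, which is an ordering of one of these two subsets.

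By Lemma \ref{infinite}, there are $2N$ distinct primes $p_1,q_1,\dots,p_N,q_N\ge5$ and good places $\lambda_i\mid p_i$, $\lambda_i'\mid q_i$ with completions $\Q_{p_i}$, $\Q_{q_i}$. We may take these primes to be prime to $u$ and unramified in the Galois closure over $\Q$ of the splitting field of $Q_u$ over $E$. Let $\Sigma$ be the set of all places of $E$ above them. Choose $v_i$ by Lemma \ref{approx}, with $\Sigma_0=\{\lambda_i,\lambda_i'\}$ and
$$h_{\lambda_i}=h_{0,p_i}=T^6-p_i,\qquad h_{\lambda_i'}=h_{-q_i-3,\,4(q_i-1)^2}.$$
The roots of the second polynomial are $\pm2$ and $\pm1\pm\sqrt{q_i}$.

Let $\mathfrak{P}$ be a place of $L$ above $\lambda_i$ or $\lambda_i'$, and let $I\subset\Gal(L/\Q)$ be its inertia group. It fixes every conjugate of $E$ pointwise. The place $\mathfrak{P}|_E$ has local degree one, so $\sigma=\id$ is the only embedding $E\to L$ with $\sigma^{-1}(\mathfrak{P})=\mathfrak{P}|_E$. Thus for $(\sigma,j)\ne(\id,i)$, the place $\mu=\sigma^{-1}(\mathfrak{P})$ lies in $\Sigma\setminus\{\lambda_j,\lambda_j'\}$. Then $Q_{v_j}\sim Q_u$ over $E_\mu$, so $Q_{v_j}$ splits over an unramified extension of $E_\mu$, and $I$ fixes the roots of $\sigma(Q_{v_j})$. Hence $I\subset D$, and $I$ acts trivially on $R_j$ for $j\ne i$.

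If $\mathfrak{P}\mid\lambda_i$, then some element of $I$ acts on $R_i$ as a $6$-cycle. If $\mathfrak{P}\mid\lambda_i'$, then some element of $I$ acts on $R_i$ nontrivially with a fixed point. These two permutations generate a transitive group on six points with a nontrivial stabilizer. Its order is at least $12$, so it equals $W_i$. Therefore the image of $D$ contains each factor $W_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $N$ and choose $v_1,\dots,v_N$ as in Lemma \ref{independent}. For $g\in\Gal(L/\Q)$, let $f=f(g)$ be the least positive integer such that $g^f\in\Gal(L/E)$, and put
$$\Phi(g)=(g^f|_{R_1},\dots,g^f|_{R_N})\in W_1\times\dots\times W_N.$$
Let $s\in D$. As $s$ acts trivially on the Galois closure of $E$, we have $f(gs)=f$. For $0<k<f$, the set $g^kR_i$ consists of the roots of $g^k(Q_{v_i})$, and $g^k|_E\ne\id$, so $s$ fixes this set pointwise. It follows that $(gs)^f=g^fs$ on $R_i$, that is,
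$$\Phi(gs)=\Phi(g)\cdot(s|_{R_1},\dots,s|_{R_N}).$$
By Lemma \ref{independent}, $\Phi$ takes every value equally often on each coset $gD$, and hence on $\Gal(L/\Q)$.

Let $B$ be the set of $g$ such that no component of $\Phi(g)$ is the identity, or no component is a $6$-cycle. Then $|B|\le2(11/12)^N[L:\Q]$. The set $B$ is stable under conjugation by $\Gal(L/E)$, so it has at most $[E:\Q]$ conjugates in $\Gal(L/\Q)$.

Now let $\ell$ be unramified in $L$ and prime to $v_1,\dots,v_N$, and suppose that some $\lambda\mid\ell$ is not good. Let $g\in\Gal(L/\Q)$ be the Frobenius element of a place of $L$ above $\lambda$. The decomposition group of that place over $E$ is $\langle g\rangle\cap\Gal(L/E)=\langle g^{f(g)}\rangle$. If $g\notin B$, then one $Q_{v_i}$ splits completely over $E_\lambda$ and another is irreducible over $E_\lambda$, which Lemma \ref{criterion} forbids. So $g\in B$. By Chebotarev's theorem, the primes $\ell$ lying below a place that is not good have upper natural density at most
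$$2\,[E:\Q]\left(\frac{11}{12}\right)^N.$$
Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{unpolarized}]
The representations in question form a Serre compatible system. In the polarized case this follows from \cite[Theorem 2.1.1]{BLGGT14}, and in general from \cite[Theorem A]{HLTT16}, the coefficient field being provided by \cite[Th\'eor\`eme 3.13]{Cl90}. Apply Theorem \ref{general}. A representation of type $G_2$ is irreducible, and natural density one implies Dirichlet density one.
\end{proof}

\end{document}
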